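\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ham}{\mathsf{H}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\SG}{\mathrm{SG}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\wTR}{\widehat{\mathrm{TR}}}
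\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}

\title[The Weyl Law from a Sum Rule]{The Weyl Law on Asymptotically Euclidean Manifolds from a Sum Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Weyl laws of Coriasco and Doll for positive elliptic
$\SG$-classical operators of order $(m,m)$ on an asymptotically Euclidean manifold.
A sum rule for commutators and the Cauchy--Schwarz inequality show that Riesz means
of the spectrum approximately solve an Euler differential equation. Integrating it twice gives
the two-term law with remainder $O(\lambda^{(d-1)/m}\log\lambda)$. The same inequality gives
the third term when almost no orbit in the corner at infinity is periodic.
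The proof needs only the basic pseudodifferential calculus. It uses no wave group,
Fourier integral operator, complex power or Tauberian theorem.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be an asymptotically Euclidean manifold of dimension $d\ge1$, and let $P$ be a positive,
self-adjoint, elliptic $\SG$-classical operator on $X$ of order $(m,m)$, $m>0$. There is an
orthonormal basis $(\varphi_k)$ of $L^2(X)$ made of eigenfunctions of $P$, with eigenvalues
$0<\lambda_1\le\lambda_2\le\dots\to\infty$. We are concerned with the growth of
\[
    N(\lambda)=\#\{k\colon \lambda_k<\lambda\}.
\]

On a closed manifold, the optimal remainder in the Weyl law is due to H\"ormander~\cite{Ho68},
and its improvement for aperiodic flows to Duistermaat and Guillemin~\cite{DuGu75}.
For $\SG$-operators on manifolds with ends, Maniccia and Panarese~\cite{MaPa02} obtained the main
term and Battisti and Coriasco~\cite{BaCo11} a power saving. Coriasco and Maniccia~\cite{CoMa13}
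obtained the optimal remainder when the two orders differ. The case of equal orders, in which a
logarithm appears, was treated by Coriasco and Doll~\cite{CoDo}. We reprove their two main theorems.

Put $\zeta(z)=\sum_k\lambda_k^{-z/m}$ for $\re z>d$. The coefficients in \cite{CoDo} are written
with two functionals from \cite{BaCo11}, whose values are read off from the polar part of $\zeta$:
\begin{equation}\label{eq:laurent}
    \zeta(z)=\frac{\TR(P^{-d/m})}{(z-d)^2}+\frac{\wTR_{x,\xi}(P^{-d/m})}{z-d}+O(1),\qquad z\to d.
\end{equation}
This is how they enter the proof in \cite[Sections 4 and 5]{CoDo}, and it fixes their
normalization here. The existence of the expansion \eqref{eq:laurent} will be proved along the way.

\begin{theorem}\label{thm:sharp}
As $\lambda\to\infty$,
\[
    N(\lambda)=\gamma_2\lambda^{\frac dm}\log\lambda+\gamma_1\lambda^{\frac dm}
    +O(\lambda^{\frac{d-1}m}\log\lambda),
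\]
where
\[
    \gamma_2=\frac{\TR(P^{-d/m})}{md},\qquad
    \gamma_1=\frac{\wTR_{x,\xi}(P^{-d/m})}{d}-\frac{\TR(P^{-d/m})}{d^2}.
\]
If $p>0$ is a principal symbol of $P$, then $\zeta(z)-(2\pi)^{-d}\int p^{-z/m}\,dx\,d\xi$ extends
holomorphically to $\re z>d-1$. Thus $\gamma_2$ and $\gamma_1$ can be computed from $p$.
\end{theorem}

\begin{theorem}\label{thm:refined}
Let $p_{\psi e}$ be the corner component of the principal symbol. Suppose that the periodic points
of the Hamiltonian flow of $(p_{\psi e})^{1/m}$ form a null set in the corner $\W^{\psi e}$. Then
\[
    N(\lambda)=\gamma_2\lambda^{\frac dm}\log\lambda+\gamma_1\lambda^{\frac dm}
    +\gamma_0\lambda^{\frac{d-1}m}\log\lambda+o(\lambda^{\frac{d-1}m}\log\lambda),
\]
where
\[
    \gamma_0=\frac1{m(d-1)}\lim_{z\downarrow d-1}(z-d+1)^2\zeta(z).
\]
\end{theorem}

\begin{remark}
As in \cite{CoDo}, stationary points count as periodic. For $d=1$ the corner is finite, so the
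hypothesis of Theorem~\ref{thm:refined} forces $d\ge2$. The limit in $\gamma_0$ is the Laurent
coefficient of order $-2$ at $d-1$, which is computed in \cite[Section 4]{CoDo} to be
$\TR(P^{(-d+1)/m})$. We read the exponent $-\frac{d+1}m$ in the statement there as a misprint for
$\frac{-d+1}m$.
\end{remark}

The proof in \cite{CoDo}, which is the only one we know of, goes through complex powers, a Fourier
integral parametrix for the wave group, the push-forward theorem and a Tauberian theorem. For
Theorem~\ref{thm:refined} it also needs propagation of singularities and the sharp estimates of
\cite{Ho68,CoMa13}. It is written on $\RR^d$, and the extension of these tools to general $X$ is
deferred. We use none of them, and we work on $X$ directly.

Our starting point is the divergence theorem: for a vector field $W$ on phase space,
\begin{equation}\label{eq:gauss}
    \int_{p<\lambda}Wp\,dx\,d\xi=\int(\lambda-p)_+\dv W\,dx\,d\xi .
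\end{equation}
We write $W$ as a combination of Hamiltonian fields and replace Poisson brackets by commutators.
The error in the operator version of \eqref{eq:gauss} is then a sum over pairs of eigenvalues on
opposite sides of $\lambda$. Double commutators bound this sum, and the bound has exactly the size
needed. When $W$ is a dilation, \eqref{eq:gauss} becomes an Euler equation in $\lambda$. We solve it
once for each of the two boundary faces of phase space, and the second integration produces the
logarithm.

\begin{remark}
Several ingredients are borrowed. The double commutator identity \eqref{eq:trk} is a form of the
Thomas--Reiche--Kuhn sum rule, and is contained in Harrell and Stubbe \cite[Theorem 2.1]{HaSt11};
see also \cite{HaSt97,LePa02}. In \cite{HaHe08,HaSt11} such identities lead to one-sided
differential inequalities for Riesz means. Guillemin~\cite{Gu85} used sums of commutators in a soft
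proof of the Weyl law, without the optimal remainder. Sums over pairs of eigenvalues separated by
$\lambda$ occur in \cite{LaSa96,FoMi}, where they are estimated through bounds on the number of
eigenvalues in short intervals. Identifying the coefficients from the resolvent, once an expansion
is known to exist, is the strategy of \cite{ASV}. The use of functions oscillating along a long
orbit recalls Helton~\cite{He77}. Ivrii's method \cite{Iv16} also avoids Fourier integral
operators, but keeps the propagator and the Tauberian theorem. We have not found in the literature
the derivation of an optimal remainder from the two-sided bound of Proposition~\ref{prop:sum}.
\end{remark}

As an illustration, we compute the coefficients for the model operator of \cite{CoDo}.

\begin{corollary}\label{cor:model}
Let $P=\ang x^{1/2}\ang D\ang x^{1/2}$ on $\RR^d$, the self-adjoint conjugate of $\ang x\ang D$, and
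let $c_d=(2\pi)^{-d}\vol(\Sph^{d-1})^2$. Then Theorem~\ref{thm:sharp} holds with $m=1$ and
\[
    \gamma_2=\frac{c_d}d,\qquad
    \gamma_1=-\frac{c_d}d\Big(\frac{\Gamma'(d/2)}{\Gamma(d/2)}+\gamma+\frac1d\Big),
\]
where $\gamma$ is Euler's constant.
\end{corollary}

Section~\ref{sec:sg} lists the facts we take from the $\SG$-calculus and draws some elementary
consequences. Section~\ref{sec:sum} contains the sum rule and the Euler equation, which are the core
of the argument. Section~\ref{sec:zeta} identifies the coefficients. The two theorems are proved in
Section~\ref{sec:proofs}, and the corollary in Section~\ref{sec:ex}.

\section{SG-Calculus on \texorpdfstring{$X$}{X}}\label{sec:sg}

\subsection{Symbols and operators}
The manifold $X$ is compact, with nonempty boundary defined by a function $\rho$, and its metric has
the form $\rho^{-4}d\rho^2+\rho^{-2}g_\partial$ near $\partial X$. Let $\Omega$ be the fibrewise
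radial compactification of its scattering cotangent bundle. Locally, $\Omega$ is the product
$\overline{\RR^d_x}\times\overline{\RR^d_\xi}$ of two radial compactifications. It has two closed
boundary faces, $\W^\psi=\{|\xi|=\infty\}$ and $\W^e=\{|x|=\infty\}$, with defining functions
$\rho_\psi$ and $\rho_e$. They meet in the corner $\Sigma=\W^{\psi e}$.

Let $\V$ be the space of smooth complex vector fields on $\Omega$ tangent to both faces. These are
the sections of a bundle ${}^bT\Omega$ with local frame $\ang x\partial_{x_j}$,
$\ang\xi\partial_{\xi_j}$. We write $\ham_a=\partial_\xi a\cdot\partial_x-\partial_xa\cdot\partial_\xi$,
and take divergences with respect to $dx\,d\xi$.

The class $S^r=\SG^{r,r}$ consists of the functions $a$, smooth in the interior of $\Omega$, such
that $(\rho_\psi\rho_e)^rV_1\cdots V_ka$ is bounded for all $k\ge0$ and $V_j\in\V$. For
$\tau\in\RR^2$ it contains the classical symbols of complex order
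\[
    S^r_\tau=\rho_\psi^{-r+i\tau_1}\rho_e^{-r+i\tau_2}\,C^\infty(\Omega),\qquad S^r_\cl=S^r_0 .
\]
We denote the corresponding classes of operators by $\Psi^r$, $\Psi^r_\tau$, $\Psi^r_\cl$, and we fix
a quantization $\Op$ glued from left quantizations in finitely many charts. We use the following
standard facts; see \cite{Me94,Va18} and, for $\RR^d$, \cite{Co95,NiRo10}.
\begin{enumerate}
\item Each $A\in\Psi^r$ preserves the Schwartz space and has a principal symbol $a\in S^r$, meaning
that $A-\Op(a)\in\Psi^{r-1}$. If $B\in\Psi^{r'}$ has principal symbol $b$, then
\[
    A^*\in\Psi^r,\qquad AB\in\Psi^{r+r'},\qquad i[A,B]\in\Psi^{r+r'-1}
\]
have principal symbols $\bar a$, $ab$ and $\ham_ab$. The remainders stay bounded when the symbols
range over bounded sets.
\item The same holds in the classical classes, remainders included. The indices $\tau$ add in
products and change sign under adjoints.
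\item Operators in $\Psi^r$ map $H^{s,s}$ to $H^{s-r,s-r}$, uniformly on bounded sets. These
weighted Sobolev spaces form an interpolation scale with $H^{0,0}=L^2$. By ellipticity,
$P\colon H^{s,s}\to H^{s-m,s-m}$ is an isomorphism and the $\varphi_k$ are Schwartz functions.
\item If $a\in S^r$ and $r<-d$, then $\Op(a)$ is of trace class, with trace
$(2\pi)^{-d}\int a\,dx\,d\xi$.
\end{enumerate}

\subsection{Geometry at infinity}
Since $P$ is positive and elliptic, we can choose its principal symbol $p\in S^m_\cl$ so that
$(\rho_\psi\rho_e)^mp>0$ on all of $\Omega$. Put $f=p^{1/m}$. After multiplying $\rho_e$ by a positive
smooth function, we have $f=(\rho_\psi\rho_e)^{-1}$. The field $\ham=\ham_f$ belongs to $\V$, and its
restriction to $\Sigma$ generates the flow in Theorem~\ref{thm:refined}.

Passing from $P$ to an integer power $P^k$ changes neither $f$ nor $\zeta$, and replaces $N(\lambda)$
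by $N(\lambda^{1/k})$. Both theorems are invariant under this change, so \emph{in their proofs we
assume $m\ge3$}. We write
\[
    L_r(\lambda)=\lambda^{(d+r)/m}\log\lambda,\qquad
    V_q(\lambda)=(2\pi)^{-d}\int_{p<\lambda}q\,dx\,d\xi .
\]
Note that $\lambda L_r=L_{r+m}$. All asymptotics refer to $\lambda\to\infty$.

We have $(2\pi)^{-d}dx\,d\xi=f^d\mu_b$, where $\rho_\psi\rho_e\mu_b$ is a smooth positive density on
$\Omega$. Near the corner,
$\mu_b=\frac{d\rho_\psi}{\rho_\psi}\frac{d\rho_e}{\rho_e}(d\mu+O(\rho_\psi+\rho_e))$ for a smooth
positive density $\mu$ on $\Sigma$. Integration in the variables $\log\rho_\psi$ and $\log\rho_e$ gives
\begin{equation}\label{eq:volume}
    V_{f^ru}(\lambda)=\frac{L_r(\lambda)}{m(d+r)}\int_\Sigma u\,d\mu+O(\lambda^{(d+r)/m}),
    \qquad u\in C^\infty(\Omega),\ r\ge0 .
\end{equation}
The flow of $\ham$ preserves $p$ and $dx\,d\xi$, so $V_{\ham u}=0$. By \eqref{eq:volume}, it
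therefore preserves $\mu$.

\begin{lemma}\label{lem:span}
There are finitely many symbols $a_j\in S^0_{\tau_j}$ such that every $W\in f^r\V$ has the form
$W=\sum_jb_j\ham_{a_j}$ with $b_j\in S^{r+1}_{-\tau_j}$.
\end{lemma}
\begin{proof}
Take $\rho_\psi^{\,i}$, $\rho_e^{\,i}$ and the components $u_j$ of an embedding of $\Omega$ in a
Euclidean space. The forms $d\rho_\psi/\rho_\psi$, $d\rho_e/\rho_e$ and $du_j$ span the dual of
${}^bT\Omega$ at every point. In the frame $\ang x\partial_{x_j}$, $\ang\xi\partial_{\xi_j}$, the map
$da\mapsto f\ham_a$ is the standard symplectic matrix times the smooth positive function
$f\ang x^{-1}\ang\xi^{-1}$. Hence $f\rho_\psi^{-i}\ham_{\rho_\psi^i}$, $f\rho_e^{-i}\ham_{\rho_e^i}$
and the $f\ham_{u_j}$ span ${}^bT\Omega$. A partition of unity finishes the proof.
\end{proof}

\begin{lemma}\label{lem:dilation}
For $\bullet\in\{\psi,e\}$ there is $Z_\bullet\in\V$ with $Z_\bullet p=p$ near $\partial\Omega$ and
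with the following property. If $q\in S^r_\cl$ and
\[
    K_\bullet q=\dv(qZ_\bullet)-\tfrac{d+r}m\,q ,
\]
then $K_\bullet q\in S^r_\cl$ and $K_eK_\psi q\in S^{r-1}_\cl$.
\end{lemma}
\begin{proof}
We require that $Z_\bullet p=p$ near $\partial\Omega$ and that $Z_\bullet$, as an ordinary vector
field, vanish on $\W^\bullet$. Near a point of $\W^\bullet$, take a multiple of
$\rho_\bullet\partial_{\rho_\bullet}$ in coordinates adapted to the faces. Near the remaining
boundary points, use the other defining function. Both requirements survive gluing by a partition
of unity.

For $q=f^ru$ we have, near $\partial\Omega$,
\[
    K_\bullet q=f^r\big(Z_\bullet u+u\dv_{\mu_b}Z_\bullet\big).
\]
In adapted coordinates one sees that $Z_\bullet u$ and $\dv_{\mu_b}Z_\bullet$ are smooth and vanish
on $\W^\bullet$. If $u$ vanishes on the other face, so does $Z_\bullet u$, by tangency. Thus
$f^{-r}K_eK_\psi q$ vanishes on both faces, and is divisible by $\rho_\psi\rho_e$.
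\end{proof}

\subsection{A priori bounds}
For an operator $Q$, put $Q_{kl}=\ang{Q\varphi_l,\varphi_k}$ and
\[
    N_Q(\lambda)=\sum_{\lambda_k<\lambda}Q_{kk},\qquad
    M_Q(\lambda)=\int_0^\lambda N_Q(t)\,dt=\sum_k(\lambda-\lambda_k)_+Q_{kk}.
\]
For a symbol $q$ we abbreviate $N_{\Op(q)}$ and $M_{\Op(q)}$ to $N_q$ and $M_q$. Clearly
\begin{equation}\label{eq:PQ}
    N_{PQ}=\lambda N_Q-M_Q .
\end{equation}
By (3), $\|\varphi_k\|_{H^{r,r}}\le C_r\lambda_k^{r/m}$ for $r\in m\mathbb Z$, and then for all real
$r$ by interpolation. Hence, uniformly on bounded sets,
\begin{equation}\label{eq:diag}
    Q_{kk}=O(\lambda_k^{r/m}),\qquad Q\in\Psi^r .
\end{equation}

Let $q\in S^r$, and let $n$ be a positive integer with $nm>d+r$. For $t\ge1$ the symbols
$q_t=q/(p^n+t^n)$ are bounded in $S^{r-nm}$. So the operators
\[
    (P^n+t^n)\Op(q_t)-\Op(q)=P^n\Op(q_t)-\Op(p^nq_t)
\]
are bounded in $\Psi^{r-1}$. Take diagonal entries, divide by $\lambda_k^n+t^n$ and sum over $k$.
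By (4) and \eqref{eq:diag},
\begin{equation}\label{eq:resolvent}
    \int\frac{dV_q(\lambda)}{\lambda^n+t^n}
    =\sum_k\frac{\Op(q)_{kk}+O(\lambda_k^{(r-1)/m})}{\lambda_k^n+t^n},
\end{equation}
with a constant independent of $k$ and $t$. Such integrals are evaluated by parts:
\begin{equation}\label{eq:parts}
    t^n\int\frac{dF(\lambda)}{\lambda^n+t^n}=\int_0^\infty F(ty)\,w(y)\,dy,
    \qquad w(y)=\frac{ny^{n-1}}{(1+y^n)^2}.
\end{equation}
Take $q=1$. The left side of \eqref{eq:resolvent} is $O(t^{-n}L_0(t))$ by \eqref{eq:volume} and
\eqref{eq:parts}. The numerators on the right are bounded and tend to $1$ as $k\to\infty$, uniformly
in $t$. It follows that $N=O(L_0)$. With \eqref{eq:diag} this gives
\begin{equation}\label{eq:apriori}
    N_Q=O(L_r),\qquad M_Q=O(L_{r+m})\qquad\text{for }Q\in\Psi^r,\ r\ge0 .
\end{equation}

\section{The Sum Rule}\label{sec:sum}
For $\SG$-operators $A$ and $B$, define
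\[
    I_{A,B}=M_{[A,B]}+N_{[P,A]B},\qquad \D_A=N_{[A^*,[P,A]]}.
\]
Let $\Gamma_\lambda$ be the set of pairs $(k,l)$ such that exactly one of $\lambda_k,\lambda_l$ is
smaller than $\lambda$.

\begin{proposition}\label{prop:sum}
We have
\begin{align}
    I_{A,B}(\lambda)&=-\sum_{\Gamma_\lambda}|\lambda-\lambda_l|\,A_{kl}B_{lk},\label{eq:I}\\
    \D_A(\lambda)&=\sum_{\Gamma_\lambda}|\lambda_k-\lambda_l|\,|A_{kl}|^2.\label{eq:trk}
\end{align}
Consequently $|I_{A,B}|\le\sqrt{\D_A\D_B}$.
\end{proposition}
\begin{proof}
In each sum below, one index runs over a finite set. The sums converge absolutely, because
$\sum_l\lambda_l^{2n}|A_{lk}|^2=\|P^nA\varphi_k\|^2<\infty$ for all $n$, and likewise for $A^*$, $B$
and $B^*$. Since $[P,A]_{kl}=(\lambda_k-\lambda_l)A_{kl}$, the coefficient of $A_{kl}B_{lk}$ in
$I_{A,B}(\lambda)$ is
\[
    (\lambda-\lambda_k)_+-(\lambda-\lambda_l)_++(\lambda_k-\lambda_l)\mathbf 1_{\lambda_k<\lambda}.
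\]
This equals $-|\lambda-\lambda_l|$ on $\Gamma_\lambda$ and vanishes elsewhere, which proves
\eqref{eq:I}. Next,
\[
    [A^*,[P,A]]_{kk}=\sum_l(\lambda_l-\lambda_k)\big(|A_{lk}|^2+|A_{kl}|^2\big).
\]
The summand is antisymmetric in $(k,l)$. When we sum over $\lambda_k<\lambda$, the terms with
$\lambda_l<\lambda$ cancel, and \eqref{eq:trk} remains. Finally,
$|\lambda-\lambda_l|\le|\lambda_k-\lambda_l|$ on $\Gamma_\lambda$, and the Cauchy--Schwarz inequality
applies.
\end{proof}

Let $A\in\Psi^0$ and $B\in\Psi^{r+1}$ with $r\ge0$. Their double commutators have orders $m-2$ and
$2r+m$, so \eqref{eq:apriori} and Proposition~\ref{prop:sum} give
\begin{equation}\label{eq:Ibound}
    I_{A,B}=O(L_{r+m-1}).
\end{equation}
This is one order better than the bound \eqref{eq:apriori} for either summand of $I_{A,B}$.

For $r\ge1$, let $\E_r$ be the linear span of the functions
\[
    I_{A,B}\ \ (A\in\Psi^0_\tau,\ B\in\Psi^{r+1}_{-\tau}),\qquad
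    N_G\ \ (G\in\Psi^{r+m-1}_\cl),\qquad M_G\ \ (G\in\Psi^{r-1}_\cl).
\]
Every element of $\E_r$ is $O(L_{r+m-1})$. Here is the operator version of \eqref{eq:gauss}.

\begin{proposition}\label{prop:gauss}
If $r\ge1$ and $W\in f^r\V$, then $N_{Wp}-M_{\dv W}\in\E_r$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:span} we may assume $W=b\ham_a$ with $a\in S^0_\tau$ and $b\in S^{r+1}_{-\tau}$.
Put $A=\Op(a)$ and $B=\Op(b)$. Then $[A,B]\in\Psi^r_\cl$ has principal symbol $-i\ham_ab=-i\dv W$,
and $[P,A]B\in\Psi^{r+m}_\cl$ has principal symbol $-ib\ham_pa=iWp$. Hence $i(N_{Wp}-M_{\dv W})$
differs from $I_{A,B}$ by an element of $\E_r$.
\end{proof}

Let $\A_r$ be the space of functions of the form
$\lambda^{(d+r)/m}(\alpha\log\lambda+\beta)+O(L_{r-1})$ with $\alpha,\beta\in\CC$.

\begin{proposition}\label{prop:weighted}
Let $Q\in\Psi^r_\cl$, $r\ge1$, have principal symbol $q\in S^r_\cl$. Then $N_Q$ and $V_q$ belong to
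$\A_r$.
\end{proposition}
\begin{proof}
By \eqref{eq:apriori} we may assume $Q=\Op(q)$. Put $s=(d+r)/m$. Apply Proposition~\ref{prop:gauss} to
$W=qZ_\bullet$. Then $Wp=pq$ near $\partial\Omega$ and $\dv W=sq+K_\bullet q$, so \eqref{eq:PQ} gives
\[
    \lambda M_q'-(s+1)M_q-M_{K_\bullet q}\in\E_r .
\]
Use this for $q$ with $\bullet=\psi$, and for $q_1=K_\psi q$ with $\bullet=e$. Since
$M_{K_eq_1}\in\E_r$ by Lemma~\ref{lem:dilation}, we obtain $E_0,E_1\in\E_r$ such that
\begin{equation}\label{eq:euler}
    \lambda M_q'-(s+1)M_q=M_{q_1}+E_0,\qquad \lambda M_{q_1}'-(s+1)M_{q_1}=E_1 .
\end{equation}
Here $M_q$ and $M_{q_1}$ are locally Lipschitz, and $M'$ stands for $N$.

If $E=O(L_{r+m-1})=O(\lambda^{s+1-1/m}\log\lambda)$, then
\[
    JE(\lambda)=-\lambda^{s+1}\int_\lambda^\infty t^{-s-2}E(t)\,dt
\]
is again $O(L_{r+m-1})$, and solves $\lambda y'-(s+1)y=E$. Integrating the second equation in
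\eqref{eq:euler} and then the first, we find constants $\alpha$ and $\beta$ with
\begin{equation}\label{eq:solution}
    M_{q_1}=\alpha\lambda^{s+1}+JE_1,\qquad
    M_q=\lambda^{s+1}(\alpha\log\lambda+\beta)+J(E_0+JE_1).
\end{equation}
The first equation in \eqref{eq:euler} says that $\lambda N_q=(s+1)M_q+M_{q_1}+E_0$. Hence
$N_q\in\A_r$.

The same argument applies to $V_q$ and its primitive. In that case \eqref{eq:gauss} replaces
Proposition~\ref{prop:gauss}, and \eqref{eq:volume} replaces \eqref{eq:apriori}.
\end{proof}

\section{Relation with the volume and the \texorpdfstring{$\zeta$}{zeta}-function}\label{sec:zeta}
Now that the expansions are known to exist, their coefficients are easy to find.

\begin{proposition}\label{prop:volume}
Under the assumptions of Proposition~\ref{prop:weighted}, $N_Q=V_q+O(L_{r-1})$.
\end{proposition}
\begin{proof}
Write $F=N_q-V_q=\lambda^s(\alpha\log\lambda+\beta)+O(L_{r-1})$, with $s=(d+r)/m$, and fix an integer
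$n>s$. We have $\sum_{\lambda_k<\lambda}\lambda_k^{(r-1)/m}=O(L_{r-1})$, so \eqref{eq:resolvent} and
\eqref{eq:parts} give $\int_0^\infty F(ty)w(y)\,dy=O(L_{r-1}(t))$. Inserting the expansion of $F$
yields
\[
    t^s\int_0^\infty(\alpha\log t+\beta+\alpha\log y)\,y^sw(y)\,dy=O(L_{r-1}(t)).
\]
Since $w>0$, this forces first $\alpha=0$ and then $\beta=0$.
\end{proof}

\begin{proposition}\label{prop:zeta}
Suppose that $N=\gamma_2L_0+\gamma_1\lambda^{d/m}+R$ with $R=O(L_{-1})$. Then $\zeta$ is meromorphic
in $\re z>d-1$, and \eqref{eq:laurent} holds with
\[
    \TR(P^{-d/m})=md\gamma_2,\qquad \wTR_{x,\xi}(P^{-d/m})=m\gamma_2+d\gamma_1 .
\]
If moreover $R/L_{-1}\to\gamma_0$, then $(z-d+1)^2\zeta(z)\to m(d-1)\gamma_0$ as $z\downarrow d-1$.
\end{proposition}
\begin{proof}
Up to an entire function, $\zeta(z)$ equals
\[
    \frac zm\int_1^\infty N(\lambda)\lambda^{-z/m-1}d\lambda
    =\frac{mz\gamma_2}{(z-d)^2}+\frac{z\gamma_1}{z-d}
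    +\frac zm\int_1^\infty R(\lambda)\lambda^{-z/m-1}d\lambda .
\]
The last integral is holomorphic for $\re z>d-1$. If $R/L_{-1}\to\gamma_0$, it equals
$(\gamma_0+o(1))\,m^2(z-d+1)^{-2}$ as $z\downarrow d-1$.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We pass from weights of positive order to $N$ itself by writing the identity as an exact sum of
commutators. Let $A_j$ be the operators of multiplication by the following functions $a_j$ on $X$:
the function $\rho^i$, and the components of an embedding of $X$ in a Euclidean space. Let $Y_l$ be
finitely many real vector fields generating the smooth vector fields on $X$ tangent to $\partial X$.
Then $g=\sum_{j,l}|Y_la_j|^2$ is smooth and positive on $X$. Put
$B_j=g^{-1}\sum_l\overline{(Y_la_j)}\,Y_l$. For suitable $\tau_j$ we have
\[
    A_j\in\Psi^0_{\tau_j},\qquad B_j\in\Psi^1_{-\tau_j},\qquad \sum_j[A_j,B_j]=-\Id .
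\]
By \eqref{eq:Ibound} with $r=0$, it follows that $M_{\Id}=\sum_jN_{[P,A_j]B_j}+O(L_{m-1})$. Then
\eqref{eq:PQ} gives
\[
    \lambda N=N_G+O(L_{m-1}),\qquad G=P+\sum_j[P,A_j]B_j\in\Psi^m_\cl .
\]
Proposition~\ref{prop:weighted} shows that $N\in\A_0$, and Proposition~\ref{prop:zeta} gives the
coefficients. Finally,
\[
    \zeta(z)-(2\pi)^{-d}\int p^{-z/m}dx\,d\xi=\int\lambda^{-1-z/m}\,d(N_P-V_p)(\lambda).
\]
Since $N_P-V_p=O(L_{m-1})$ by Proposition~\ref{prop:volume}, an integration by parts continues this
function holomorphically to $\re z>d-1$.
\end{proof}

We turn to the third term. If $F\in\A_r$ has remainder $R=O(L_{r-1})$, put
\[
    \osc_rF=\inf_{c\in\CC}\ \limsup_{\lambda\to\infty}\big|R(\lambda)/L_{r-1}(\lambda)-c\big| .
\]
This is a seminorm on $\A_r$, and it vanishes exactly when $R/L_{r-1}$ converges. By
Proposition~\ref{prop:weighted},
\[
    \oo(u)=\osc_{2m}N_{p^2u}
\]
is a seminorm on $C^\infty(\Omega)$. By the same proposition, $\osc_{2m}N_G=0$ for
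$G\in\Psi^{2m-1}_\cl$. So in the definition of $\oo(u)$ we may use any operator in $\Psi^{2m}_\cl$
with principal symbol $p^2u$.

\begin{proposition}\label{prop:osc}
If almost no point of $\Sigma$ is periodic for $\ham$, then $\oo(1)=0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
By Proposition~\ref{prop:osc}, the remainder of $N_{P^2}\in\A_{2m}$ is $(c+o(1))L_{2m-1}$ for some
$c$. Insert this expansion in
\[
    N(\lambda)=\lambda^{-2}N_{P^2}(\lambda)+2\int_0^\lambda t^{-3}N_{P^2}(t)\,dt .
\]
Since $d\ge2$, the remainder of $N$ is $(\gamma_0+o(1))L_{-1}$ for some $\gamma_0$. Its value is given
by Proposition~\ref{prop:zeta}.
\end{proof}

Two lemmas prepare the proof of Proposition~\ref{prop:osc}. The first says that Riesz means always
have a third term, whatever the flow.

\begin{lemma}\label{lem:riesz}
If $Q\in\Psi^r_\cl$ and $r\ge2$, then $\osc_{r+m}M_Q=0$.
\end{lemma}
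\begin{proof}
Put $n=r+m-1$ and $s=(d+r)/m$. Call a function $E=O(L_n)$ \emph{regular} if $\widetilde E/L_{n+m}$
converges, where $\widetilde E(\lambda)=\int_2^\lambda E(t)\,dt$. If $E/L_n$ converges, then $E$ is
regular. If $E$ is regular, then $JE/L_n$ converges, because
\[
    JE(\lambda)=\lambda^{-1}\widetilde E(\lambda)
    -(s+2)\lambda^{s+1}\int_\lambda^\infty t^{-s-3}\widetilde E(t)\,dt .
\]
For the generators $N_G$ and $M_G$ of $\E_r$, the quotient by $L_n$ converges by
Proposition~\ref{prop:weighted}, as $r-1\ge1$. In particular we may assume $Q=\Op(q)$. In view of
\eqref{eq:solution}, it remains to show that the generators $I_{A,B}$ are regular.

Integrate \eqref{eq:I} over $0<\lambda<\Lambda$. The coefficient of $-A_{kl}B_{lk}$ becomes
$\frac12(\lambda_k-\lambda_l)^2$ if both eigenvalues are below $\Lambda$, and $0$ if neither is. On
$\Gamma_\Lambda$ it lies between these two values. In $\frac12N_{[P,A][P,B]}(\Lambda)$, the same
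coefficient is $\frac12(\lambda_k-\lambda_l)^2\mathbf 1_{\lambda_k<\Lambda}$. By \eqref{eq:trk},
\[
    \Big|\int_0^\Lambda I_{A,B}\,d\lambda-\tfrac12N_{[P,A][P,B]}(\Lambda)\Big|
    \le\sum_{\Gamma_\Lambda}(\lambda_k-\lambda_l)^2|A_{kl}B_{lk}|
    \le\sqrt{\D_{[P,A]}(\Lambda)\,\D_B(\Lambda)}.
\]
The two double commutators have orders $3m-4$ and $2r+m$, so the right side is $O(L_{n+m-1})$. Since
$[P,A][P,B]\in\Psi^{n+m}_\cl$, Proposition~\ref{prop:weighted} shows that $I_{A,B}$ is regular.
\end{proof}

From now on, $\|\cdot\|$ is the norm of $L^2(\Sigma,\mu)$. For $a\in S^0_\tau$ the function $|a|^2$ is
smooth on $\Omega$, so $\|a\|$ makes sense.

\begin{lemma}\label{lem:seminorm}
For $a\in S^0_\tau$, $b\in S^0_{-\tau}$ and $u\in C^\infty(\Omega)$,
\begin{equation}\label{eq:seminorm}
    \oo(b\,\ham a)\le\|\ham a\|\,\|\ham b\|,\qquad \oo(\ham u)=0,\qquad \oo(u)\le C\|u\| .
\end{equation}
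\end{lemma}
\begin{proof}
We first compute the leading term of a double commutator. Let $r\ge0$, $c=f^ra$ and $n=2r+m-2\ge1$.
The operator defining $\D_{\Op(c)}$ lies in $\Psi^n_\cl$. Its principal symbol is
$-\ham_{\bar c}\ham_pc=\dv W$, where
\[
    W=-(\ham_pc)\ham_{\bar c}\in f^n\V,\qquad Wp=|\ham_pc|^2=m^2f^{n+m}|\ham a|^2 .
\]
Propositions~\ref{prop:gauss} and~\ref{prop:volume}, together with \eqref{eq:volume}, give
\[
    \int_0^\lambda\D_{\Op(c)}(t)\,dt=\frac{m\|\ham a\|^2}{d+n+m}\,L_{n+m}+o(L_{n+m}).
\]
The quotient $\D_{\Op(c)}/L_n$ converges by Proposition~\ref{prop:weighted}, so its limit is
$\|\ham a\|^2$. The same holds with $b$ in place of $a$.

Now take $A=\Op(a)$ and $B=\Op(f^{m+1}b)$. Then $[P,A]B\in\Psi^{2m}_\cl$ has principal symbol
$-imp^2b\,\ham a$. Since $[A,B]\in\Psi^m_\cl$, Lemma~\ref{lem:riesz} gives $\osc_{2m}M_{[A,B]}=0$.
Therefore
\[
    m\,\oo(b\,\ham a)=\osc_{2m}I_{A,B}
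    \le\lim_{\lambda\to\infty}\frac{\sqrt{\D_A\D_B}}{L_{2m-1}}=\|\ham a\|\,\|\ham b\| .
\]
This proves the first claim. The second is the case $b=1$.

For the third, decompose $Z_\psi$ by Lemma~\ref{lem:span} and apply it to $f$. Since $Z_\psi f=f/m$
near $\partial\Omega$ and $\ham_{a_j}f=-\ham a_j$, we find $b_j\in S^0_{-\tau_j}$ with
$\sum_jb_j\ham a_j=1$ near $\partial\Omega$. The seminorm $\oo$ vanishes on functions supported in the
interior. So the first claim, applied to the pairs $a_j$, $ub_j$, gives
$\oo(u)\le C(\|u\|+\|\ham u\|)$. To remove the derivative, put $u_t=u\circ\exp(t\ham)$ and
$v=\int_0^1u_t\,dt$. Then
\[
    v-u=\ham\int_0^1(1-t)u_t\,dt,\qquad \ham v=u_1-u .
\]
As the flow preserves $\mu$, we get $\oo(u)=\oo(v)\le C(\|v\|+\|\ham v\|)\le3C\|u\|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:osc}]
By the Hahn--Banach theorem, there is a linear functional $\ell$ on $C^\infty(\Omega)$ with
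$|\ell|\le\oo$ and $\ell(1)=\oo(1)$. The third estimate in \eqref{eq:seminorm} shows that
$\ell(u)=\int_\Sigma uh\,d\mu$ for some $h\in L^2(\Sigma,\mu)$. The second shows that $\ham h=0$ in
the sense of distributions. We prove that $h=0$.

Fix $T>0$ and a nonperiodic point of $\Sigma$. If $Y$ is a small enough disc through this point,
transversal to $\ham$, then $(t,y)\mapsto\exp(t\ham)y$ identifies $(-T,T)\times Y$ with an open subset
of $\Sigma$. In this box, $\ham=\partial_t$, $h=h(y)$, and $d\mu=dt\,dy$ for a smooth positive density
$dy$ on $Y$. Fix a real function $\chi\in C_c^\infty(-1,1)$ with $\int\chi^2=1$, and put
$C_0=1+\int(\chi')^2$. For real $\eta\in C_c^\infty(Y)$, let
\[
    a(t,y)=e^{it/T}\chi(t/T)\,\eta(y),
\]
extended by zero to $\Sigma$ and then smoothly to $\Omega$. The first estimate in
\eqref{eq:seminorm}, with $b=\bar a$, gives
\[
    \Big|\int_Yh\eta^2\,dy\Big|=|\ell(\bar a\,\ham a)|\le\|\ham a\|^2=\frac{C_0}T\int_Y\eta^2\,dy .
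\]
Since $\eta$ is arbitrary, $|h|\le C_0/T$ almost everywhere in the box. Countably many such boxes
cover the nonperiodic points, which have full measure. Letting $T\to\infty$, we conclude that $h=0$.
Hence $\oo(1)=\ell(1)=0$.
\end{proof}

\section{An example: the model operator}\label{sec:ex}

\begin{proof}[Proof of Corollary~\ref{cor:model}]
We may take $p=\ang x\ang\xi$. Polar coordinates and the beta integral give
\[
    (2\pi)^{-d}\int p^{-z}\,dx\,d\xi
    =c_d\left(\frac{\Gamma(\frac d2)\,\Gamma(\frac{z-d}2)}{2\,\Gamma(\frac z2)}\right)^{2}
    =\frac{c_d}{(z-d)^2}-\frac{c_d}{z-d}\Big(\frac{\Gamma'(d/2)}{\Gamma(d/2)}+\gamma\Big)+O(1).
\]
By Theorem~\ref{thm:sharp}, this is also the polar part of $\zeta$ at $z=d$, and the formulas follow.
\end{proof}

\begin{remark}
In particular, $\gamma_1=\frac2\pi(2\log2-1)$ for $d=1$ and $\gamma_1=-\frac14$ for $d=2$. In the
formula for $\gamma_1$ in the preprint \cite{CoDo}, the term $\Gamma'(d/2)/\Gamma(d/2)+\gamma$ appears
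without the factor $-1/d$. The two formulas agree for $d=2$, where this term vanishes.
\end{remark}

\end{document}
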